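\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title{A characterization of the open mapping property\\ for real algebraic cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By theorems of Kurdyka and Parusi\'nski, an injective polynomial self-map of a
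real algebraic set is a homeomorphism. We prove that this extends to cellular
automata over a group $G$ if and only if $G$ is locally finite. Over any other
group, we construct a bijective polynomial cellular automaton with alphabet
$\R^4$ under which a configuration that is constant outside one cell has an
unbounded preimage. Over every proper subfield of $\R$, the same polynomials
define an injective cellular automaton that is not surjective. This settles the
topological and bounded forms of a question of T.~Ceccherini-Silberstein and
M.~Coornaert, and its analogue for every real closed subfield of $\R$ other
than $\R$. The question in its original form remains open.
\end{abstract}

\section{Introduction}

Fix a group $G$, a field $\K$, and the zero set $A\subseteq\K^d$ of a family of
polynomials. A cellular automaton $\tau\colon A^G\to A^G$ is \emph{algebraic}
over $\K$ if its local rule is the restriction of a polynomial map. When $\K$
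is uncountable and algebraically closed and $G$ is residually finite, an
injective algebraic cellular automaton is surjective, and its inverse is again
a cellular automaton; see \cite{Gromov} and
\cite[Corollary~1.2 and Theorem~1.3]{CSCalg}. This is the symbolic version of
the Ax--Grothendieck theorem.

In finite dimension, the theory over $\R$ is equally complete. Injective
polynomial self-maps of a real algebraic set are surjective, as was shown by
Bia{\l}ynicki-Birula and Rosenlicht for $\R^d$ \cite{BBR}, by Borel for
nonsingular sets \cite{Borel}, and by Kurdyka in general \cite{Kurdyka}.
Parusi\'nski added the open mapping property: such maps are homeomorphisms
\cite{Parusinski}. T.~Ceccherini-Silberstein and M.~Coornaert \cite{CSCalg}
asked about the symbolic version of the first statement.

\begin{problem}\label{prob}
Is there an injective algebraic cellular automaton $\tau\colon A^\Z\to A^\Z$
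over $\R$ that is not surjective?
\end{problem}

The symbolic version of Parusi\'nski's theorem would say that every injective
real algebraic cellular automaton is a homeomorphism for the product of the
Euclidean topologies. It would give a negative answer to Open
Problem~\ref{prob}. We determine exactly the groups for which it holds. We do
the same for surjectivity on bounded configurations, and for surjectivity over
the smaller real closed fields.

\begin{theorem}\label{thm:main}
For a group $G$, the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some injective real algebraic cellular automaton $A^G\to A^G$ is not a
homeomorphism;
\item Some injective real algebraic cellular automaton $A^G\to A^G$ does not
map the set of bounded configurations onto itself;
\item For some, or equivalently for every, real closed field $\K\subsetneq\R$,
there is an injective algebraic cellular automaton $A^G\to A^G$ over $\K$ that
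is not surjective;
\item $G$ is not locally finite.
\end{enumerate}
When they hold, a single local rule with rational coefficients provides all
three examples. Its alphabet is the affine space of dimension $4$, and over
$\R$ it defines a bijection.
\end{theorem}

In particular, the analogue of Open Problem~\ref{prob} has an affirmative
answer over the field of real algebraic numbers. We stress that we do
\emph{not} solve the problem over $\R$ itself, and that the three variants in
Theorem~\ref{thm:main} are our own formulations. The theorem does bear on the
original problem: our example rules out the compactness estimate for periodic
approximations that would solve it (Remark~\ref{rem:periodic}).

The closest earlier results are those of J.~Yang, who showed that local
finiteness is equivalent to the reversibility of all bijective cellular
automata \cite{YangRev}, and to the closed image property
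\cite{YangClosed}. Those results concern discrete alphabets, either abstract
sets or vector spaces of infinite dimension. Our rule is polynomial on a space
of finite dimension, and it fails a much weaker property than reversibility.
Indeed, one fixed change in a single cell of the output moves the input at
distance $n$ by an amount that grows doubly exponentially with $n$.

Section~2 fixes notation and states the finite-dimensional results that we
use. Section~3 shows that each of (i)--(iii) implies (iv). Section~4 contains
the construction, which proves the converse.

\section{Real algebraic cellular automata}

Our conventions are those of \cite{CSCbook}. The group $G$ acts on $A^G$ by
$(gx)(h)=x(g^{-1}h)$. A finite set $M\subseteq G$ and a map
$\mu\colon A^M\to A$ determine the cellular automaton
\[
  \tau(x)(g)=\mu\bigl((x(gs))_{s\in M}\bigr),
\]
with \emph{memory set} $M$ and \emph{local rule} $\mu$. It commutes with the
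action of $G$. If a subgroup $H$ contains $M$, the same formula defines
$\tau_H\colon A^H\to A^H$. Each left coset of $H$ is stable under right
multiplication by $M$. Hence a choice of coset representatives gives
identifications
\begin{equation}\label{eq:cosets}
  A^G=\prod_{G/H}A^H,\qquad \tau=\prod_{G/H}\tau_H .
\end{equation}

Let $A\subseteq\R^d$. We give $A$ its Euclidean topology and $A^G$ the product
topology. Every real algebraic cellular automaton is then continuous. A
configuration $x\in A^G$ is \emph{bounded} if $x(G)$ is a bounded subset of
$\R^d$.

\begin{theorem}[Kurdyka \cite{Kurdyka}, Parusi\'nski \cite{Parusinski}]
\label{thm:KP}
Let $X\subseteq\R^n$ be an algebraic set. Every injective polynomial map
$X\to X$ is surjective, and it is a homeomorphism.
\end{theorem}

Once we fix $n$, the number of equations of $X$, and a bound on all degrees,
the assertion about surjectivity is a first-order sentence. By Tarski's
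transfer principle, it holds over every real closed field.

\section{The first implication of Theorem~\ref{thm:main}}

\begin{proposition}\label{prop:lf}
Let $G$ be locally finite, and let $\tau\colon A^G\to A^G$ be an injective
algebraic cellular automaton over a real closed field $\K$. Then $\tau$ is
surjective. If $\K=\R$, then $\tau$ is a homeomorphism that maps the set of
bounded configurations onto itself.
\end{proposition}

\begin{proof}
We may assume that $A$ is nonempty. A memory set of $\tau$ generates a finite
subgroup $H$. By \eqref{eq:cosets}, $\tau_H$ is an injective polynomial
self-map of the algebraic set $A^H$. It is therefore surjective, and so is
$\tau$.

Let $\K=\R$. By Theorem~\ref{thm:KP}, $\tau_H$ is a homeomorphism, and hence
so is $\tau$. Since $A^H$ is closed in a Euclidean space, the continuous maps
$\tau_H$ and $\tau_H^{-1}$ send bounded sets to bounded sets. Now
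\eqref{eq:cosets} shows that $\tau$ and $\tau^{-1}$ preserve bounded
configurations.
\end{proof}

\section{The second implication of Theorem~\ref{thm:main}}

Assume from now on that $G$ is not locally finite. Choose a finite set
$S=S^{-1}\subseteq G\setminus\{1_G\}$ that generates an infinite subgroup $H$,
and let $\dist$ be the distance in the graph on $H$ whose edges are the pairs
$\{g,gs\}$ with $s\in S$. Put
\[
  m=|S|,\qquad \kappa=\frac1{256m}.
\]
For $v\in\R^G$ and $g\in G$, write $v_g=(v(gs))_{s\in S}\in\R^S$.

We shall invert our automaton by a contraction argument, as one does for the
classical example $x(n)\mapsto x(n)-tx(n+1)$ over a ring of power series
\cite[Section~1.10]{CSCbook}. The difficulty is that a nonconstant polynomial
is unbounded, while configurations satisfy no growth condition. The next lemma
uses one auxiliary coordinate to make the interaction between cells depend
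only on a quotient of two functions, with estimates that do not depend on the
prescribed output.

\begin{lemma}\label{lem:key}
Let $\omega\colon G\to[0,1]$. For every $g\in G$, let
$P_g,Q_g\colon\R^S\to(0,\infty)$ be $C^1$ functions, and put
$f_g=\log(Q_g/P_g)$. Suppose that, for all $g\in G$, $s\in S$ and $w\in\R^S$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f_g=0$ if $\omega(g)=0$;
\item $0\leq\omega(g)f_g(w)\leq1$;
\item $\omega(g)\,|w_s\,\partial_sf_g(w)|\leq\omega(gs)/(4m)$.
\end{enumerate}
Then the map $(u,v)\mapsto(u',v')$ given by
\begin{equation}\label{eq:gadget}
\begin{aligned}
  u'(g)&=u(g)\,Q_g(v_g),\\
  v'(g)&=v(g)\Bigl(\bigl(u(g)Q_g(v_g)-1\bigr)^2+u(g)^2P_g(v_g)^2\Bigr)
\end{aligned}
\end{equation}
is a bijection of $\R^G\times\R^G$. Moreover,
\begin{equation}\label{eq:one}
  u'(g)=1\quad\Longrightarrow\quad v(g)=v'(g)\,e^{2f_g(v_g)}.
\end{equation}
\end{lemma}

\begin{proof}
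Fix $(u',v')$. The first equation of \eqref{eq:gadget} determines $u$ from
$v$. After substitution, the second becomes
\begin{equation}\label{eq:reduced}
  v'(g)=v(g)\,N_g\bigl(f_g(v_g)\bigr),\qquad
  N_g(r):=(u'(g)-1)^2+u'(g)^2e^{-2r}.
\end{equation}
This proves \eqref{eq:one}. The function $N_g$ is positive, and
$\lambda_g(r):=\log N_g(0)-\log N_g(r)$ satisfies
\[
  \lambda_g(0)=0,\qquad
  0\leq\frac{d\lambda_g}{dr}=\frac{2u'(g)^2e^{-2r}}{N_g(r)}\leq2 .
\]
With $z(g):=v'(g)/N_g(0)$, equation \eqref{eq:reduced} reads
\begin{equation}\label{eq:fixed}
  v(g)=z(g)\exp\bigl(\lambda_g(f_g(v_g))\bigr)\qquad(g\in G).
\end{equation}

Let $X$ be the set of $\eta\in\R^G$ such that $0\leq\omega(g)\eta(g)\leq2$ for
all $g$, and $\eta(g)=0$ whenever $\omega(g)=0$. It is nonempty and complete
for the metric
\[
  D(\eta,\zeta)=\sup_{g\in G}\omega(g)\,|\eta(g)-\zeta(g)|.
\]
By (a) and (b), the formula
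$\Phi(\eta)(g)=\lambda_g\bigl(f_g((ze^\eta)_g)\bigr)$ defines a map
$\Phi\colon X\to X$. The partial derivative of $f_g((ze^\eta)_g)$ with respect
to $\eta(gs)$ is $w_s\,\partial_sf_g(w)$, where $w=(ze^\eta)_g$. Thus (c) and
the mean value theorem give
\[
  \omega(g)\,|\Phi(\eta)(g)-\Phi(\zeta)(g)|
  \leq2\sum_{s\in S}\frac{\omega(gs)}{4m}\,|\eta(gs)-\zeta(gs)|
  \leq\tfrac12D(\eta,\zeta).
\]
Hence $\Phi$ has a unique fixed point $\eta$, and $v=ze^\eta$ solves
\eqref{eq:fixed}.

Conversely, let $v$ be any solution of \eqref{eq:fixed}, and put
$\zeta(g)=\lambda_g(f_g(v_g))$. Then $\zeta\in X$ by (a) and (b). Also
$v=ze^\zeta$, so $\Phi(\zeta)=\zeta$. Therefore $\zeta=\eta$, and the solution
is unique.
\end{proof}

We apply the lemma twice. Write a configuration $x\in(\R^4)^G$ as
$x=(c,a,u,v)$, with $c,a,u,v\in\R^G$. We define $\tau(x)=(c',a',u',v')$ as
follows. The pair $(c',a')$ is the image of $(c,a)$ under \eqref{eq:gadget},
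for the functions
\begin{equation}\label{eq:stage1}
  P(w)=\prod_{s\in S}\frac{1+w_s^4}{2},\qquad
  Q(w)=\prod_{s\in S}\frac{1+w_s^4+\kappa(w_s-1)^4}{2},
\end{equation}
which do not depend on $g$. Next, put
\[
  t(g)=(a(g)-1)^2,\qquad
  \alpha_{g,s}=t(g)^2\bigl(1+t(gs)\bigr),\qquad
  \gamma_{g,s}=\kappa\,t(g)\,t(gs).
\]
The pair $(u',v')$ is the image of $(u,v)$ under \eqref{eq:gadget}, for the
functions
\begin{equation}\label{eq:stage2}
  P_g(w)=\prod_{s\in S}\bigl(1+\alpha_{g,s}w_s^2\bigr)^5,\qquad
  Q_g(w)=\prod_{s\in S}\bigl(1+(\alpha_{g,s}+\gamma_{g,s})w_s^2\bigr)^5 .
\end{equation}
Then $\tau$ is a cellular automaton with memory set $\{1_G\}\cup S$, and its
local rule is polynomial with rational coefficients. It fixes the constant
configuration $\one$ with value $(1,1,1,1)$.

\begin{theorem}\label{thm:bij}
The cellular automaton $\tau\colon(\R^4)^G\to(\R^4)^G$ is bijective.
\end{theorem}

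\begin{proof}
We first check the hypotheses of Lemma~\ref{lem:key} for \eqref{eq:stage1},
with $\omega\equiv1$. Here
\[
  f(w):=\log\frac{Q(w)}{P(w)}
  =\sum_{s\in S}\log\bigl(1+\kappa\varphi(w_s)\bigr),
  \qquad \varphi(r):=\frac{(r-1)^4}{1+r^4}.
\]
Since $(|r|+1)^4\leq8(1+r^4)$, we have $0\leq\varphi\leq8$ and
\[
  |r\varphi'(r)|
  \leq\frac{4|r|\,|r-1|^3}{1+r^4}+\frac{4r^4}{1+r^4}\,\varphi(r)\leq64 .
\]
Consequently,
\begin{equation}\label{eq:fbound}
  0\leq f\leq8\kappa m=\frac1{32},\qquad
  |w_s\,\partial_sf(w)|\leq64\kappa=\frac1{4m}.
\end{equation}
So $(c,a)\mapsto(c',a')$ is bijective.

Now fix $a$. We check the hypotheses for \eqref{eq:stage2}, with
$\omega=t/(1+t)$. Here
\begin{equation}\label{eq:fg}
  f_g(w)=5\sum_{s\in S}
  \log\Bigl(1+\frac{\gamma_{g,s}w_s^2}{1+\alpha_{g,s}w_s^2}\Bigr).
\end{equation}
If $t(g)=0$, then $f_g=0$, and (a)--(c) hold at $g$. Suppose that $t(g)>0$.
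Then
\[
  \omega(g)\,\frac{\gamma_{g,s}}{\alpha_{g,s}}
  =\frac{\kappa\,\omega(gs)}{1+t(g)}\leq\kappa\,\omega(gs).
\]
As $0\leq f_g\leq5\sum_s\gamma_{g,s}/\alpha_{g,s}$, we get
$0\leq\omega(g)f_g\leq5\kappa m\leq1$, which is (b). Furthermore,
\[
  0\leq w_s\,\partial_sf_g(w)
  =\frac{10\,\gamma_{g,s}w_s^2}
   {(1+\alpha_{g,s}w_s^2)\bigl(1+(\alpha_{g,s}+\gamma_{g,s})w_s^2\bigr)}
  \leq10\,\frac{\gamma_{g,s}}{\alpha_{g,s}},
\]
and (c) follows from $10\kappa\leq1/(4m)$. Thus $(u,v)\mapsto(u',v')$ is
bijective for every $a$, and $\tau$ is bijective.
\end{proof}

Under $\tau^{-1}$, a defect in a constant configuration produces a rapidly
decaying tail in the coordinate $a$. The second half of the rule turns this
decay into growth of the coordinate $v$. To make this precise, put
$\delta=\kappa/8$. For a nonempty set $\Delta\subseteq H$, define
\[
  y_\Delta(g)=
  \begin{cases}
    (1,\,1+\delta,\,1,\,\delta^{-10}),&g\in\Delta,\\
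    (1,1,1,1),&g\notin\Delta.
  \end{cases}
\]

\begin{theorem}\label{thm:growth}
Let $(c,a,u,v)=\tau^{-1}(y_\Delta)$. Then
\[
  v(g)\geq2^{\,4^{\dist(g,\Delta)}}\qquad\text{for every }g\in H.
\]
\end{theorem}

\begin{proof}
Write $y_\Delta=(c',a',u',v')$. Since $c'=u'=1$ everywhere, \eqref{eq:one}
gives
\begin{equation}\label{eq:both}
  a(g)=a'(g)\,e^{2f(a_g)},\qquad v(g)=v'(g)\,e^{2f_g(v_g)}.
\end{equation}
Put $\varepsilon(g)=a(g)-1$ and $E(g)=\max_{s\in S}\varepsilon(gs)$.

\begin{claim}\label{cl:one}
We have $0\leq\varepsilon\leq\kappa/4$ on $G$ and $\varepsilon\geq\delta$ on
$\Delta$. For $g\notin\Delta$,
\begin{equation}\label{eq:tail}
  E(g)^5\leq\varepsilon(g)\leq E(g)^4 .
\end{equation}
\end{claim}

\begin{proof}
By \eqref{eq:fbound} and \eqref{eq:both},
$a'(g)\leq a(g)\leq(1+\delta)e^{1/16}\leq3/2$. Hence
$0\leq\varepsilon\leq1/2$, and $\varepsilon\geq\delta$ on $\Delta$. As
$2\leq1+a(g)^4\leq8$, we have
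$\varepsilon(g)^4/8\leq\varphi(a(g))\leq\varepsilon(g)^4/2$. Therefore
\[
  \Bigl(1+\frac{\kappa E(g)^4}{8}\Bigr)^2\leq e^{2f(a_g)}
  \leq\exp\bigl(\kappa mE(g)^4\bigr),
\]
and so
\begin{equation}\label{eq:twosided}
  \frac{\kappa}{4}E(g)^4\leq e^{2f(a_g)}-1\leq E(g)^4 .
\end{equation}
Let $L=\sup\varepsilon\leq1/2$. For every $g$,
\[
  \varepsilon(g)\leq(1+\delta)(1+L^4)-1\leq\delta+2L^4\leq\delta+L/4 .
\]
It follows that $L\leq2\delta=\kappa/4$. If $g\notin\Delta$, the middle term of
\eqref{eq:twosided} equals $\varepsilon(g)$, and \eqref{eq:tail} follows from
$E(g)\leq\kappa/4$.
\end{proof}

By induction on $n$, the upper bound in \eqref{eq:tail} gives
$\varepsilon(g)\leq2^{-4^n}$ whenever $g\in H$ and $\dist(g,\Delta)\geq n$. By
induction on $\dist(g,\Delta)$, the lower bound gives $\varepsilon(g)>0$ for
$g\in H$. Since $t=\varepsilon^2$, the theorem follows from the next claim.

\begin{claim}
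For every $g\in H$, we have $v(g)\geq t(g)^{-5}$.
\end{claim}

If $g\in\Delta$, then $v(g)\geq v'(g)=\delta^{-10}\geq t(g)^{-5}$. For
$g\in H\setminus\Delta$, choose $g^+\in gS$ with $\varepsilon(g^+)=E(g)$. Then
$\varepsilon(g^+)\geq\varepsilon(g)^{1/4}$. Because $0<\varepsilon\leq1/2$ on
$H$, the sequence $g,g^+,g^{++},\ldots$ reaches $\Delta$ after finitely many
steps. It is thus enough to deduce the claim at $g\in H\setminus\Delta$ from
the claim at $h=g^+=gs$.

By \eqref{eq:tail}, $t(h)^5\leq t(g)\leq t(h)^4$. Hence
$v(h)\geq t(h)^{-5}\geq t(g)^{-1}$, and so $\alpha_{g,s}v(h)^2\geq1$.
Claim~\ref{cl:one} gives $t(h)\leq\kappa/4$. Therefore
\[
  \frac{\gamma_{g,s}v(h)^2}{1+\alpha_{g,s}v(h)^2}
  \geq\frac{\gamma_{g,s}}{2\alpha_{g,s}}
  \geq\frac{\kappa\,t(h)}{4\,t(g)}
  \geq\frac{t(h)^2}{t(g)}
  \geq t(g)^{-1/2}.
\]
All terms of \eqref{eq:fg} are nonnegative, so \eqref{eq:both} yields
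$v(g)\geq\bigl(t(g)^{-1/2}\bigr)^{10}=t(g)^{-5}$.
\end{proof}

For subfields of $\R$, we confine the interaction to a ray of the Cayley
graph. The use of a ray in place of an element of infinite order is borrowed
from \cite{YangClosed}.

\begin{proposition}\label{prop:rational}
For every real number $r\neq0$, there is $x=(c,a,u,v)\in(\R^4)^G$ such that
$v(1_G)=r$ and $\tau(x)\in(\Q^4)^G$.
\end{proposition}

\begin{proof}
K\"onig's lemma provides $p_0=1_G,p_1,p_2,\ldots\in H$ with $p_{n+1}\in p_nS$
and $\dist(1_G,p_n)=n$. Note that $p_k$ and $p_n$ are adjacent exactly when
$|k-n|=1$. Let $c=1$ everywhere, and let $a=2$ on the ray and $a=1$ off it.
Then $c'$ and $a'$ have rational values, and $t$ is the indicator function of
the ray.

Let $v=1$ off the ray; the values $r_n=v(p_n)$ are chosen below. Once $v$ is
defined, set $u(g)=1/Q_g(v_g)$, so that $u'=1$ everywhere. By \eqref{eq:one}
and \eqref{eq:fg}, we then have $v'=1$ off the ray, and
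\[
  v'(p_n)=\frac{r_n}{\psi(r_{n-1})\,\psi(r_{n+1})},\qquad
  \psi(w):=\Bigl(1+\frac{\kappa w^2}{1+2w^2}\Bigr)^{10},
\]
where $r_{-1}:=0$. Put $r_0=r$. The function $\psi$ is continuous and strictly
increasing on $(0,\infty)$. Hence, given $r_{n-1}$ and $r_n\neq0$, we can
choose $r_{n+1}>0$ so that the displayed fraction is rational. This defines
$x$.
\end{proof}

\begin{corollary}\label{cor:final}
The inverse of $\tau$ is not continuous, and it sends some bounded
configuration to an unbounded one. For every subfield $\K\subsetneq\R$, the
restriction $(\K^4)^G\to(\K^4)^G$ of $\tau$ is injective and not surjective.
\end{corollary}

\begin{proof}
The configuration $y=y_{\{1_G\}}$ takes only two values. Since $H$ is infinite,
Theorem~\ref{thm:growth} shows that $x=\tau^{-1}(y)$ is unbounded.

Let $g_1,g_2,\ldots$ be distinct elements of $H$. The configuration
$g_n^{-1}y$ differs from $\one$ only at $g_n^{-1}$, so $g_n^{-1}y\to\one$. On
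the other hand, the sequence $\tau^{-1}(g_n^{-1}y)(1_G)=x(g_n)$ is unbounded,
by Theorem~\ref{thm:growth} again. Thus $\tau^{-1}$ is not continuous at
$\one$.

Finally, apply Proposition~\ref{prop:rational} with $r\in\R\setminus\K$. It
gives a configuration in $(\Q^4)^G\subseteq(\K^4)^G$ whose only preimage in
$(\R^4)^G$ lies outside $(\K^4)^G$.
\end{proof}

Proposition~\ref{prop:lf}, Theorem~\ref{thm:bij} and
Corollary~\ref{cor:final} together prove Theorem~\ref{thm:main}.

\begin{remark}[Periodic approximations]\label{rem:periodic}
For an injective real algebraic cellular automaton over $\Z$,
Theorem~\ref{thm:KP} gives a periodic preimage of each periodic configuration.
Given $y$, take periodic configurations $y_n$ that agree with $y$ on $(-n,n)$.
If their preimages were always bounded at each cell, a subsequence would
converge to a preimage of $y$, and Open Problem~\ref{prob} would have a
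negative answer. This bound is false, even for constant $y$ and uniformly
bounded $y_n$. Indeed, take $G=\Z$, $S=\{\pm1\}$, $y=\one$, and
$y_n=y_{n+2n\Z}$. By Theorem~\ref{thm:growth}, the last coordinate of
$\tau^{-1}(y_n)(0)$ is at least $2^{4^n}$.
\end{remark}

\section*{Declaration on the use of artificial intelligence}

This manuscript was written by an AI system and has not been refereed.

\end{document}
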